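\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the lower bound for the number of $(\leq k)$-facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aichholzer, Garc\'{\i}a, Orden and Ramos gave the tight lower bound
$(d+1)\binom{k+d}{d}$ for the number of $(\leq k)$-facets of $n$ points in
general position in~$\mathbb{R}^d$, when $k<\lfloor n/(d+1)\rfloor$.
\begin{enumerate}
\item We prove their theorem by an elementary induction which removes one
point at a time and needs no centerpoint. The same proof gives the inequality
for all $k<(n-d)/2$.
\item As a by-product, we find that a set attains the bound if and only if its
convex hull is a simplex and remains one whenever at most $k$ points are
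deleted. Such sets exist precisely when $k<\lfloor n/(d+1)\rfloor$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n\geq d+1$ points in~$\mathbb{R}^d$ in general position,
meaning that no hyperplane contains $d+1$ of them. Any $d$ points of $S$ span a
simplex, which we orient by declaring one open side of its hyperplane to be
positive. The oriented simplex is a \emph{$j$-facet} if that side contains
exactly $j$ points of $S$, and a \emph{$(\leq k)$-facet} if moreover $j\leq k$.
We write $e_j(S)$ and $E_k(S)$ for the respective numbers, with $E_{-1}(S)=0$.
In the plane one speaks of $j$-edges and $(\leq k)$-edges.

The planar inequality
\begin{equation}\label{eq:plane}
E_k(S)\geq 3\binom{k+2}{2}
\end{equation}
goes back to Edelsbrunner et al.~\cite{EHSS}, together with an example attaining
it for $k<\lfloor n/3\rfloor$. The first complete proofs are due to \'Abrego and
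Fern\'andez-Merchant~\cite{AF} and to Lov\'asz et al.~\cite{LVWW}, who applied
it to the rectilinear crossing number of~$K_n$. A stronger bound for larger $k$
can be found in~\cite{AGOR07}.

In arbitrary dimension, the main theorem of Aichholzer, Garc\'{\i}a, Orden and
Ramos~\cite{AGOR} states that
\begin{equation}\label{eq:main}
E_k(S)\geq (d+1)\binom{k+d}{d}
\end{equation}
for $0\leq k<\lfloor n/(d+1)\rfloor$, and that the bound is tight for these~$k$.
Their argument encloses a centerpoint in a simplex $T$ spanned by hull vertices,
sorts the facets by the vertices they share with $T$, and projects from every
proper face of~$T$.\footnote{This last step is delicate, since a face of $T$ need
not be a face of $\conv S$. In the arXiv version, the estimate for facets with
$d$ vertices in $T$ counts every facet of $T$ as a $(\leq k)$-facet, which fails
for a convex polygon with more than three vertices and $k=0$. We use no result
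of~\cite{AGOR}.}
They expected the restriction on $k$ to be unnecessary for the inequality, and
proposed to remove it by means of a conjecture on simplicial half-nets. Later,
King~\cite{King} gave a lower bound on $E_k$ for all $k<(n-d)/2$ by generating
ordered $d$-tuples of points inductively on the dimension. We have seen only
excerpts of that preprint, so we do not compare the two bounds and claim no
priority for the range of~$k$.

Our proof uses a single, arbitrary hull vertex $p$. Deleting $p$ and projecting
from $p$ account for most of the required facets, and the missing ones are
obtained by rotating the facets through $p$ away from~$p$. The ingredients have
precedents. Deletion of hull vertices and projection from them are used
in~\cite{AGOR}. In the plane, our division into three families corresponds to
the one used by \'Abrego et al.~\cite{AAFRS} for crossing numbers, the third
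family being their invariant edges. Following the count on one side of a
rotating hyperplane is a classical device~\cite{Lov}. The step that makes them
fit together in every dimension is the $d$-to-one count in Lemma~\ref{l:rec}.

In Section~\ref{sec:bound} we prove Equation~\ref{eq:main} for all $k<(n-d)/2$,
and in Section~\ref{sec:tight} we prove tightness for
$k<\lfloor n/(d+1)\rfloor$. These two sections form a complete, self-contained
proof of the theorem of~\cite{AGOR}. Section~\ref{sec:opt} is a supplement, in
which we describe the sets attaining the bound.

\section{The lower bound in $\mathbb{R}^d$}
\label{sec:bound}

Let $d\geq 2$ and let $p$ be a vertex of $\conv S$. Choose a hyperplane $H$
strictly separating $p$ from the rest of $S$, and replace each
$q\in S\setminus p$ by the point where the segment $pq$ meets~$H$. This gives a
set $S/p$ of $n-1$ points in general position in $H\cong\mathbb{R}^{d-1}$. A
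point and its image lie on the same side of every hyperplane through~$p$, so the
$j$-facets of $S/p$ correspond bijectively to the $j$-facets of $S$ having $p$
as a vertex.

\begin{lemma}\label{l:rec}
If $d\geq 2$, $k\geq 0$ and $n\geq 2k+d+1$, then every vertex $p$ of $\conv S$
satisfies
$$
E_k(S)\;\geq\; E_{k-1}(S\setminus p)+\frac{d+1}{d}\,E_k(S/p).
$$
\end{lemma}

\begin{proof}
Consider three families of $(\leq k)$-facets of $S$:
\begin{itemize}
\item[$\mathcal{A}$:] those having $p$ as a vertex;
\item[$\mathcal{B}$:] the $(\leq k-1)$-facets of $S\setminus p$;
\item[$\mathcal{C}$:] the $k$-facets of $S\setminus p$ having $p$ on their
negative side.
\end{itemize}
They are pairwise disjoint, $|\mathcal{A}|=E_k(S/p)$ and
$|\mathcal{B}|=E_{k-1}(S\setminus p)$. It is therefore enough to find a map
$\mathcal{A}\to\mathcal{C}$ which is at most $d$-to-one.

Let $F\in\mathcal{A}$ be a $j$-facet with vertex set $R\cup\{p\}$, where
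$|R|=d-1$. Rotate its oriented hyperplane by a half-turn about the affine hull
of $R$, in the direction that keeps $p$ on the negative side. The other $n-d$
points are crossed one at a time, by general position. Hence the number of points
on the positive side changes in unit steps from $j\leq k$ to $n-d-j\geq k+1$.
At the first step from $k$ to $k+1$, the hyperplane passes through $R$ and one
further point, and it has exactly $k$ points on its positive side. This is a
member of $\mathcal{C}$, and we assign it to~$F$.

Given that member, there are $d$ possibilities for $R$. Each of them determines
$F$: since $n-d>2k$, at most one orientation of $R\cup\{p\}$ is a
$(\leq k)$-facet.
\end{proof}

\begin{theorem}\label{t:bound}
Let $d\geq1$ and $k\geq 0$. Every set $S$ of $n\geq 2k+d+1$ points in general
position in~$\mathbb{R}^d$ satisfies
$$
E_k(S)\geq (d+1)\binom{k+d}{d}.
$$
\end{theorem}

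\begin{proof}
We use induction on $d+k$. On the line, $E_k(S)=2(k+1)$. For $d\geq 2$, pick a
vertex $p$ of $\conv S$. As $n-1\geq 2k+d$, the induction hypothesis applies to
$S/p$ with parameters $(d-1,k)$ and, if $k\geq1$, to $S\setminus p$ with
parameters $(d,k-1)$. Lemma~\ref{l:rec} then gives
\begin{equation}\label{eq:pascal}
E_k(S)\geq (d+1)\binom{k+d-1}{d}+\frac{d+1}{d}\cdot d\binom{k+d-1}{d-1}
=(d+1)\binom{k+d}{d},
\end{equation}
where the first summand is zero if $k=0$.
\end{proof}

The condition $k<\lfloor n/(d+1)\rfloor$ of~\cite{AGOR} is equivalent to
$n\geq(d+1)(k+1)$, which implies $n\geq 2k+d+1$. Thus Theorem~\ref{t:bound}
contains their inequality.

\section{Tightness for $k<\lfloor n/(d+1)\rfloor$}
\label{sec:tight}

The configuration below is the one in~\cite{AGOR}, which generalizes the planar
example of~\cite{EHSS}. We only need to bound its number of $(\leq k)$-facets
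from above.

\begin{theorem}\label{t:tight}
If $0\leq k<\lfloor n/(d+1)\rfloor$, some set $S$ of $n$ points in general
position in~$\mathbb{R}^d$ has $E_k(S)=(d+1)\binom{k+d}{d}$.
\end{theorem}

\begin{proof}
Take the $d+1$ open rays from an interior point of a simplex through its
vertices. Distribute $n$ points among them, at least $k+1$ on each, and order
each of these $d+1$ chains from the outside in. If at most $k$ points are
deleted, the first survivors of the chains span a simplex with all other
survivors in its interior. These are finitely many open conditions, so they
still hold after a small perturbation to a set $S$ in general position.

Let $F$ be a $(\leq k)$-facet of $S$, and delete the points on its positive
side. Then $F$ is a facet of the convex hull of what remains, so its vertices
are the first survivors of $d$ different chains. If they are preceded in their
chains by $a_1,\ldots,a_d$ points, then $a_1+\cdots+a_d\leq k$, because all those
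points were deleted. There are $d+1$ choices for the chains and $\binom{k+d}{d}$
for the numbers $a_i\geq 0$. These data determine the vertices of $F$, and also
its orientation since $n-d>2k$. Hence $E_k(S)\leq(d+1)\binom{k+d}{d}$, and
Theorem~\ref{t:bound} gives equality.
\end{proof}

\section{Sets attaining the bound}
\label{sec:opt}

It is also shown in~\cite{AGOR} that, for $k<\lfloor n/3\rfloor$, a planar set
with equality in Equation~\ref{eq:plane} has a triangular convex hull and has
equality for all smaller values of~$k$. Both facts extend to every dimension.
The double counting used for (b)$\Rightarrow$(c) below is the standard one from
random sampling; see~\cite{CS,Cl}.

\begin{theorem}\label{t:opt}
For $k\geq0$ and a set $S$ of $n\geq 2k+d+1$ points in general position
in~$\mathbb{R}^d$, the following are equivalent:
\begin{itemize}
\item[(a)] $E_k(S)=(d+1)\binom{k+d}{d}$.
\item[(b)] $\conv(S\setminus A)$ is a simplex for every $A\subset S$ with
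$|A|\leq k$.
\item[(c)] $e_j(S)=(d+1)\binom{j+d-1}{d-1}$ for $0\leq j\leq k$.
\end{itemize}
\end{theorem}

\begin{proof}
For $d=1$ all three statements are true, so let $d\geq 2$.

(a)$\Rightarrow$(b). We use induction on $k$. The case $k=0$ holds because a
$d$-polytope with $d+1$ facets is a simplex. Let $k\geq1$ and let $V$ be the
vertex set of $\conv S$. For each $p\in V$, equality in Equation~\ref{eq:pascal}
forces $S\setminus p$ to satisfy (a), and hence (b), for $k-1$. This settles all
sets $A$ that meet~$V$. Deleting any other set leaves the hull unchanged, so it
remains to prove $|V|=d+1$.

Suppose that $|V|\geq d+2$. For each $p\in V$, the points of $V\setminus p$ are
vertices of the simplex $\conv(S\setminus p)$. Thus $|V|=d+2$, and this simplex
is $\conv(V\setminus p)$. In a nontrivial affine dependence of $V$ no coefficient
vanishes, and two of them, say those of $p$ and $q$, have the same sign. The
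hyperplane through $V\setminus\{p,q\}$ then separates $p$ from $q$, so it
contains $\conv(V\setminus p)\cap\conv(V\setminus q)$, and with it
$S\setminus V$. As $n\geq d+3$, this contradicts general position.

(b)$\Rightarrow$(c). For $0\leq m\leq k$, count the pairs $(A,F)$ where $|A|=m$
and $F$ is a $0$-facet of $S\setminus A$. A $j$-facet of $S$ is paired with $A$
exactly when $A$ contains the $j$ points on its positive side and none of its
vertices. Therefore
$$
\sum_{j=0}^m e_j(S)\binom{n-d-j}{m-j}=(d+1)\binom{n}{m}.
$$
These equations determine $e_0(S),\ldots,e_k(S)$ successively. The values in (c)
solve them, because $\binom{j+d-1}{d-1}\binom{n-d-j}{m-j}$ is the number of
$m$-subsets of $\{1,\ldots,n\}$ whose $d$-th smallest missing element is $d+j$.

(c)$\Rightarrow$(a). Sum over $j$.
\end{proof}

\begin{corollary}\label{c:range}
If $n\geq 2k+d+1$ and $E_k(S)=(d+1)\binom{k+d}{d}$, then
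$k<\lfloor n/(d+1)\rfloor$.
\end{corollary}

\begin{proof}
By (b), the vertex set $V$ of $\conv S$ has $d+1$ elements. For each $p\in V$ we
define a chain $p_0=p,p_1,\ldots,p_k$ as follows. For $1\leq a\leq k$, the hull
of $S\setminus\{p_0,\ldots,p_{a-1}\}$ is a simplex whose vertices are
$V\setminus p$ and one more point, which we call $p_a$. Note that $p_a$ is
interior to $\conv V$.

Suppose that the chains of distinct $p,q\in V$ share a point $x=p_a=q_b$. Then
$a,b\geq1$, and all but at most $a+b\leq 2k$ points of $S$ lie in both of the
simplices spanned by $(V\setminus p)\cup\{x\}$ and $(V\setminus q)\cup\{x\}$.
Since $x$ is interior to $\conv V$, these simplices lie on opposite sides of the
hyperplane through $x$ and $V\setminus\{p,q\}$. That hyperplane thus contains at
least $n-2k\geq d+1$ points of $S$, a contradiction. So the chains are disjoint,
and $n\geq(d+1)(k+1)$.
\end{proof}

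\section{Conclusions and open problems}

The bound $E_k(S)\geq(d+1)\binom{k+d}{d}$ follows from one rotation argument and
Pascal's rule. It is valid for all $k<(n-d)/2$, and among these values it is
attained exactly for $k<\lfloor n/(d+1)\rfloor$. The hypothesis $n\geq 2k+d+1$
cannot in general be weakened to $n\geq 2k+d$, since the vertices of a convex
quadrilateral have $E_1=8<9$.

Two questions are left open by this note. The first is the minimum of $E_k$ for
$\lfloor n/(d+1)\rfloor\leq k<(n-d)/2$, where Corollary~\ref{c:range} shows only
that it exceeds our bound. In the plane, the estimate of~\cite{AGOR07} and the
matching construction of~\cite{AGOR} cover part of this range. The second is the
conjecture of~\cite{AGOR} that every point set has a simplicial half-net. Our
proof obtains its intended consequence without deciding the conjecture itself.

\begin{thebibliography}{99}

\bibitem{AAFRS}
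B.~M. \'Abrego, O.~Aichholzer, S.~Fern\'andez-Merchant, P.~Ramos and G.~Salazar.
The 2-page crossing number of $K_n$.
{\em Discrete Comput. Geom.} 49 (2013), 747--777.

\bibitem{AF}
B.~M. \'Abrego and S.~Fern\'andez-Merchant.
A lower bound for the rectilinear crossing number.
{\em Graphs Combin.} 21 (2005), 293--300.

\bibitem{AGOR07}
O.~Aichholzer, J.~Garc\'{\i}a, D.~Orden and P.~Ramos.
New lower bounds for the number of $(\leq k)$-edges and the rectilinear crossing
number of $K_n$.
{\em Discrete Comput. Geom.} 38 (2007), 1--14.

\bibitem{AGOR}
O.~Aichholzer, J.~Garc\'{\i}a, D.~Orden and P.~Ramos.
New results on lower bounds for the number of $(\leq k)$-facets.
arXiv:0801.1036 (2008).

\bibitem{Cl}
K.~L. Clarkson.
A bound on local minima of arrangements that implies the upper bound theorem.
{\em Discrete Comput. Geom.} 10 (1993), 427--434.

\bibitem{CS}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
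{\em Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{EHSS}
H.~Edelsbrunner, N.~Hasan, R.~Seidel and X.~J. Shen.
Circles through two points that always enclose many points.
{\em Geom. Dedicata} 32 (1989), 1--12.

\bibitem{King}
J.~King.
Generating $k$-facets by induction on the dimension.
arXiv:1112.1562 (2011).

\bibitem{Lov}
L.~Lov\'asz.
On the number of halving lines.
{\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 14 (1971), 107--108.

\bibitem{LVWW}
L.~Lov\'asz, K.~Vesztergombi, U.~Wagner and E.~Welzl.
Convex quadrilaterals and $k$-sets.
In {\em Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math.
Soc. (2004), 139--148.

\end{thebibliography}

\end{document}
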